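\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=3cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\begin{center}
{\Large\bf Current and coherence of the open gravitation system in a cooling universe: loop quantum gravity coupled with a back-reacting thermal scalar field}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A quantum geometry that contains a thermal field is an open system whose environment cools as the system expands. Wang and Wang analyzed a loop quantum model of this kind at fixed temperature, in the Born-Markov approximation, and with finitely many volume states. We remove these three restrictions and determine the late-time state for positive dust energy. The geometry does not reach equilibrium. Its current carries the volume distribution along the Friedmann flow, and a weak pair-creation coupling changes the state by an amount that is small uniformly in time. For a massless thermal field we prove that coherence extends over volume differences of order $t^{5/3}$, while the volume is of order $t^{2}$. The relative coherence length therefore vanishes as the square root of the temperature, and we find the limiting profile in closed form. For a massive field the relative coherence length stays bounded away from zero. Cooling radiation thus drives the volume toward classical behavior, whereas the decoherence caused by a massive bath stops.
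\end{abstract}

\tableofcontents

\section{Introduction}

The state of an open quantum system is the reduced density matrix
\begin{equation}\label{reduced}
\rho_t=\Tr_B\big(e^{-iHt}\rho_{tot}\,e^{iHt}\big),
\end{equation}
where $H$ and $\rho_{tot}$ describe the system together with its environment $B$. We set $\hbar=c=G=k_B=1$. If the coupling is weak and the environment stays in one thermal state, \eqref{reduced} is commonly replaced by a Born-Markov master equation~\cite{BP}. Cosmology violates the second assumption. When the system is the geometry and the environment is a field, the frequencies and the temperature of the environment depend on the volume of the system.

The idea that fields decohere the scale factor goes back to Zeh, Kiefer and Halliwell~\cite{Zeh,Kiefer,Halliwell}. It has mostly been developed for semiclassical branches and vacuum states. In that setting a conformally invariant field causes no decoherence~\cite{BKKM}.

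Wang and Wang~\cite{WW1} coupled the loop quantized flat universe to a thermal scalar field. They held the temperature fixed, replaced an operator of the geometry by its average, and solved the resulting master equation with a cutoff on the volume. They obtained an equilibrium state whose coherence falls with the temperature, and they proposed that a hot quantum universe becomes classical by cooling. The cooling itself and the back-reaction of gravity on the field were left as an open problem.

The same authors later included the redshift in a Wheeler-DeWitt model~\cite{WW2}. They computed the exact influence functional of the radiation, followed Gaussian wave packets, and reported a coherence that \emph{grows} with time. Husain and Singh~\cite{HS} observed numerically that the entanglement of the geometry with a homogeneous scalar saturates. Kulyabin~\cite{Kul} recently estimated a thermal decoherence time during inflation from a second-order master equation. These works do not settle whether cooling makes the geometry classical at late times, or at what rate.

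In this work we answer both questions for the model of~\cite{WW1}, with the redshift kept as an operator. We first construct the late-time state of the total system for positive dust energy. The construction shows that the interaction which drives the relaxation in~\cite{WW1} has a uniformly small effect at weak coupling. We then resolve the coherence according to the difference between the two volumes involved. For radiation, the relative coherence length tends to zero as $T^{1/2}$. For a massive field it does not tend to zero. In both cases the total coherence grows without bound, which explains how the opposite trends of~\cite{WW1} and~\cite{WW2} can coexist.

Several ingredients are borrowed. Dephasing by the spread of a thermal energy is the mechanism of time-dilation decoherence~\cite{PZCB}, and the partition function at complex temperature already appears in the influence functional of~\cite{WW2}. Loop cosmologies with dust and with radiation were studied in~\cite{HP,PPW}. Our tools come from long-range scattering theory~\cite{Dollard,Yaf80,RS,Mourre}, and the large-time evolution under the gravitational operator alone is known from Yafaev's work on Laguerre operators~\cite{Yaf20}. The new results are the coherence laws of the coupled system and their stability for all times.

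\section{Reduced dynamics of the open gravitation system}

\subsection{Evolution along the dust time}

We use the Brown-Kucha\v{r} dust as a clock~\cite{BK,HP}. The Hamiltonian constraint identifies the energy of the dust with
\begin{equation}\label{dust}
H=-(H_{grav}+H_B+H_{int}),
\end{equation}
and the geometry evolves according to \eqref{reduced}. The physically relevant states have positive dust energy. Reference~\cite{WW1} evolves with $-H$. Our $H$ will be a real matrix, so the two conventions differ only by complex conjugation.

\subsection{Measures of the current and the coherence}

Let $v$ label the discrete volume and let $\rho_t(v',v)$ be the matrix elements of $\rho_t$. Put
\begin{equation}
F_t(v)=\sum_{u\le v}\rho_t(u,u).
\end{equation}
The quantum geometrical current through the level $v$ is $-\partial_tF_t(v)$. The net probability that it carries upward between the times $t$ and $t'$ is $F_t(v)-F_{t'}(v)$.

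The standard measure of coherence is $\sum_{v\ne v'}|\rho_t(v',v)|$~\cite{BCP}. This sum increases even when a pure wave packet merely spreads. We therefore resolve it by separation:
\begin{equation}\label{coh}
\mathcal C_t(d)=\sum_v|\rho_t(v+d,v)|,\qquad d=0,1,2,\dots
\end{equation}
Then $\mathcal C_t(0)=1$, and the total coherence is at least $2\sum_{d\ge1}\mathcal C_t(d)$. For a threshold $0<\theta<1$ we define the coherence length
\begin{equation}\label{length}
L_t=\min\{d:\ \mathcal C_t(d)\le\theta\}.
\end{equation}
The singular value decomposition and the Cauchy-Schwarz inequality give
\begin{equation}\label{lip}
\sum_v|X(v+d,v)|\le\|X\|_1
\end{equation}
for every trace-class operator $X$. An approximation of $\rho_t$ in trace norm thus controls all separations at once.

\section{A specific model: loop quantum gravity coupled with a cooling scalar field}

\subsection{Hamiltonian of the total system}

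We label the volume states $|n\rangle$ of~\cite{WW1} by $v=n/2\in\{\frac12,1,\frac32,\dots\}$. The physical volume is $8\pi\gamma\sqrt\Delta\,v$, where $\gamma$ is the Barbero-Immirzi parameter and $\Delta$ is the area gap. We measure energy in units of $3/(4\gamma\sqrt\Delta)$. The gravitational Hamiltonian of~\cite{WW1} is then $-K$, and its expansion rate is proportional to $S$, where
\begin{align}
(K\psi)(v)&=2v\,\psi(v)-(v+\tfrac12)\psi(v+1)-(v-\tfrac12)\psi(v-1),\label{K}\\
(S\psi)(v)&=-i\big[\psi(v+\tfrac12)-\psi(v-\tfrac12)\big].\label{S}
\end{align}
Here $\psi(v)=0$ for $v\le0$. The operator $K$ preserves the odd chain $\{\frac12,\frac32,\dots\}$ and the even chain $\{1,2,\dots\}$, while $S$ exchanges them.

The scalar field has mass $m\ge0$ and lives in a periodic cell. We normalize the scale factor as $a=v^{1/3}$. The comoving momenta are $k\in k_1\mathbb Z^3\setminus\{0\}$. The Fock space $\mathcal F$ has a basis $|\nu\rangle$ of configurations $\nu=(\nu_k)$ with finitely many quanta. The bath Hamiltonian $U$ is diagonal in the basis $|v,\nu\rangle$, with eigenvalues
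\begin{equation}\label{U}
U_\nu(v)=\sum_k\nu_k\,\omega_k(v),\qquad \omega_k(v)=\sqrt{m^2+k^2v^{-2/3}} .
\end{equation}
The dust energy \eqref{dust} is
\begin{equation}\label{H}
H_\eta=K-U-\eta\,S\otimes B,\qquad
B=i\sum_{\{k,-k\}}b_k\big(A_k^\dagger A_{-k}^\dagger-A_kA_{-k}\big).
\end{equation}
The last term is the pair-creation interaction of~\cite{WW1}, written as a sum over modes, and $\eta$ is its strength. We take the $b_k$ real and zero above an arbitrary finite momentum. There is no cutoff on $U$ or on $v$.

The essential change from~\cite{WW1} is that $\omega_k(v)$ is an operator. The geometry now redshifts the bath, and the energy of the bath acts back on the geometry. We keep the adiabatic form \eqref{U} used in~\cite{WW1,WW2}. For $m=0$ and $\eta=0$ this form is exact: it is the normal-ordered Hamiltonian of the inhomogeneous modes of a conformally coupled field.

For $\eta=0$ the occupation numbers are conserved, and \eqref{reduced} becomes
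\begin{equation}\label{exact}
\rho_t=\sum_\nu e^{-iH_\nu t}\langle\nu|\rho_{tot}|\nu\rangle\,e^{iH_\nu t},\qquad H_\nu=K-U_\nu .
\end{equation}
At large volume,
\begin{equation}\label{Uexp}
U_\nu(v)=\mu_\nu+E_\nu v^{-1/3}+O(v^{-2/3}).
\end{equation}
Here $\mu_\nu=m\sum_k\nu_k$ is the rest energy. The comoving radiation energy is $E_\nu=\sum_k|k|\nu_k$ if $m=0$, and $E_\nu=0$ if $m>0$.

We prepare the geometry on the odd chain. Let $\mathcal H_+$ be the spectral subspace of $H_0$ for the interval $(0,\infty)$ on this chain. We call a density matrix on $\mathcal H_+$ \emph{admissible}. It may be entangled, and it need not be semiclassical or expanding.

\subsection{The late-time state of the total system}

A classical universe with rest energy $\kappa$ expands at late times as $v=\kappa t^2$. In ordinary units this is the Friedmann law $V=6\pi Mt^2$. We describe the quantum state by an amplitude for $\kappa$.

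Let $\mathcal D\subset L^2(0,\infty)\otimes\mathcal F$ consist of the vectors $f=(f_\nu)$ with finitely many nonzero components, each in $C_c^\infty(0,\infty)$. For $f\in\mathcal D$ define a wave packet on the odd chain by
\begin{equation}\label{packet}
\Phi_t[f](v,\nu)=\frac1t\,f_\nu\Big(\frac{v}{t^2}\Big)e^{i\varphi_\nu(v,t)},\qquad
\varphi_\nu=\frac vt+\mu_\nu t+\frac{3E_\nu t}{v^{1/3}} .
\end{equation}
The last term of the phase is the radiation energy times the conformal time $\int dt/a=3t/a$. It grows as $t^{1/3}$, and it is the source of the decoherence found below.

\begin{theorem}\label{thm1}
(a) For every real $\eta$ and every $f\in\mathcal D$, the limit
\[
W_\eta f=\lim_{t\to\infty}e^{iH_\eta t}\Phi_t[f]
\]
exists. The map $W_\eta$ extends to an isometry on $L^2(0,\infty)\otimes\mathcal F$, and
\begin{equation}\label{rate}
\big\|e^{-iH_\eta t}W_\eta f-\Phi_t[f]\big\|=O(t^{-1/3}),\qquad
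e^{iH_\eta s}W_\eta=W_\eta\,e^{is(\kappa-\mu)} .
\end{equation}
For fixed $f\in\mathcal D$ the error bound is uniform for bounded $\eta$.

(b) The range of $W_0$ contains $\mathcal H_+$.

(c) For every admissible $\rho_{tot}$,
\begin{equation}\label{eps}
\varepsilon(\eta)=\sup_{t\ge0}\big\|e^{-iH_\eta t}\rho_{tot}e^{iH_\eta t}-e^{-iH_0t}\rho_{tot}e^{iH_0t}\big\|_1
\end{equation}
tends to zero as $\eta\to0$.
\end{theorem}

Parts (a) and (c) are derived in appendix~\ref{appA}, and part (b) in appendix~\ref{appB}. The supremum in \eqref{eps} includes times of order $\eta^{-2}$, on which a Born-Markov equation predicts a change of order one. That change does not occur. The expansion rate decays as $1/t$ while the field keeps oscillating, so the effect of the interaction does not accumulate.

For an admissible state put $\rho_{out}=W_0^\dagger\rho_{tot}W_0$, and define operators on $L^2(0,\infty)$ by
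\begin{equation}\label{rE}
r_E=\sum_{\nu:\,E_\nu=E}\langle\nu|\rho_{out}|\nu\rangle .
\end{equation}
We write $r_E(\kappa',\kappa)$ for their kernels and set
\begin{equation}
w_E(\kappa)=r_E(\kappa,\kappa),\qquad w(\kappa)=\sum_Ew_E(\kappa).
\end{equation}
By the second relation in \eqref{rate}, $w_E(\kappa)$ is the joint distribution of the conserved quantities $E$ and $H_0+\mu$. It can therefore be read off from the initial state.

Suppose that $\rho_{out}$ is a finite mixture of vectors in $\mathcal D$. Tracing the field out of \eqref{packet} then gives, up to an operator whose trace norm tends to zero,
\begin{equation}\label{kernel}
\rho_t(v',v)\simeq\frac{e^{i(v'-v)/t}}{t^2}\sum_Er_E(\kappa',\kappa)\,
\exp\Big\{3iEt^{1/3}\big(\kappa'^{-1/3}-\kappa^{-1/3}\big)\Big\},
\end{equation}
where $\kappa=v/t^2$ and $\kappa'=v'/t^2$.

It is enough to prove the limit laws below for such mixtures. Indeed, these mixtures are dense in trace norm, and $W_0$ and the evolution preserve trace distances. By \eqref{lip} and its analogue
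\begin{equation}\label{lip2}
\int_0^\infty|X(\kappa+\delta,\kappa)|\,d\kappa\le\|X\|_1 ,
\end{equation}
both sides of each law are Lipschitz functions of $\rho_{out}$ in trace norm, uniformly in $t$ and $d$. In \eqref{lip2}, and in the definition of $w_E$, the kernel is defined by the singular value decomposition.

We state Theorems~\ref{thm2} and~\ref{thm3} for $\eta=0$ and an admissible state. They extend to $\eta\ne0$ in two ways. For an admissible state they hold up to an error of at most $2\varepsilon(\eta)$, by Theorem~\ref{thm1}(c). For a state supported in the range of $W_\eta$ they hold exactly, at any coupling, with $\rho_{out}=W_\eta^\dagger\rho_{tot}W_\eta$ and the same proofs.

\subsection{The characteristics of the late-time state}

\subsubsection{Quantum geometrical current}

For $\eta=0$, equations \eqref{K} and \eqref{exact} give the current on the odd chain as
\begin{equation}
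-\partial_tF_t(v)=(2v+1)\,\mathrm{Im}\,\rho_t(v+1,v).
\end{equation}
In the exact dynamics the current is thus itself a coherence between neighboring volumes.

\begin{theorem}\label{thm2}
For all $\kappa>0$ and $\lambda>1$,
\begin{equation}\label{flow}
F_t(\kappa t^2)\to\int_0^\kappa w,\qquad
F_t(\kappa t^2)-F_{\lambda t}(\kappa t^2)\to\int_{\kappa/\lambda^2}^{\kappa}w
\end{equation}
as $t\to\infty$. In particular, $F_t(v)\to0$ for every fixed $v$.
\end{theorem}

\begin{proof}
The diagonal of \eqref{kernel} is $t^{-2}w(v/t^2)$, so $F_t(\kappa t^2)$ is asymptotically a Riemann sum for $\int_0^\kappa w$. The second limit follows by applying the first at the time $\lambda t$, with $\kappa/\lambda^2$ in place of $\kappa$. The last statement follows by letting $\kappa\to0$.
\end{proof}

The second limit is exactly the probability carried by the classical trajectories $v=\kappa t^2$ with the weight $w$. The current never dies out, and no equilibrium is reached. The equilibrium distribution of~\cite{WW1} increases geometrically with the volume, so it can be normalized only because of the cutoff.

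\subsubsection{Coherence}

The main result is the following.

\begin{theorem}\label{thm3}
Let $t\to\infty$ along any sequence, and let $d_t\ge0$ be integers.

(a) Let $m=0$. If $d_t/t^{5/3}\to s<\infty$, then
\begin{equation}\label{Grad}
\mathcal C_t(d_t)\to\Gamma_{rad}(s)=\int_0^\infty\Big|\sum_Ew_E(\kappa)\,e^{-isE\kappa^{-4/3}}\Big|\,d\kappa .
\end{equation}
If $d_t/t^{5/3}\to\infty$, then
\begin{equation}\label{floor}
\limsup\,\mathcal C_t(d_t)\le\Pi=\int_0^\infty\Big(\sum_Ew_E(\kappa)^2\Big)^{1/2}d\kappa .
\end{equation}
The purity satisfies $\Tr\rho_t^2\to\sum_E\Tr\,r_E^2$.

(b) Let $m>0$. If $d_t/t^2\to\delta\in[0,\infty]$, then
\begin{equation}\label{Gmat}
\mathcal C_t(d_t)\to\Gamma_{mat}(\delta)=\int_0^\infty|r_0(\kappa+\delta,\kappa)|\,d\kappa ,
\end{equation}
with $\Gamma_{mat}(\infty)=0$. In particular, $\mathcal C_t(d_t)\to1$ whenever $d_t=o(t^2)$.
\end{theorem}

\begin{proof}
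Take $\rho_{out}$ to be a finite mixture of vectors in $\mathcal D$, and put $\delta_t=d_t/t^2$. Equations \eqref{lip} and \eqref{kernel} give
\begin{equation}\label{Cint}
\mathcal C_t(d_t)=\int_0^\infty\Big|\sum_Er_E(\kappa+\delta_t,\kappa)\,e^{iE\lambda_t(\kappa)}\Big|\,d\kappa+o(1),
\end{equation}
where
\begin{equation}\label{lam}
\lambda_t(\kappa)=3t^{1/3}\big[(\kappa+\delta_t)^{-1/3}-\kappa^{-1/3}\big].
\end{equation}
We have replaced a Riemann sum of step $t^{-2}$ by an integral. The integrand has compact support and Lipschitz constant $O(t^{1/3})$, so this costs $O(t^{-5/3})$.

If $m>0$, only $E=0$ occurs, and \eqref{Gmat} follows. Its value at $\delta=0$ is $\Tr\,r_0=1$.

Let $m=0$ and $d_t/t^{5/3}\to s$. Then $\delta_t\to0$ and $t^{1/3}\delta_t\to s$. Hence $\lambda_t(\kappa)\to-s\kappa^{-4/3}$ uniformly on the support, which proves \eqref{Grad}. The bound \eqref{floor} is derived in appendix~\ref{appC}.

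Finally, consider the overlap of the geometrical parts of two packets with profiles $f,f'$ and energies $E,E'$. It equals
\[
\int\bar f(\kappa)f'(\kappa)\,e^{3i(E'-E)t^{1/3}\kappa^{-1/3}}d\kappa+O(t^{-5/3}).
\]
This tends to $\langle f,f'\rangle$ if $E=E'$. Otherwise it tends to zero by the Riemann-Lebesgue lemma. The limit of the purity follows.
\end{proof}

The statement about the purity does not refer to the volume basis. Geometries that evolve with different radiation energies become orthogonal, so the geometry ends up as a perfect record of $E$.

Note that $\Pi<1$ unless $E$ is a function of the dust energy in the given state. Write $x_t\asymp y_t$ if $x_t/y_t$ stays between two positive constants for large $t$.

\begin{corollary}\label{cor}
Fix an admissible state and a threshold $0<\theta<1$, with $\theta>\Pi$ if $m=0$. For all sufficiently small $|\eta|$, including $\eta=0$,
\begin{equation}\label{exponents}
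L_t\asymp t^{5/3}\quad(m=0),\qquad L_t\asymp t^2\quad(m>0).
\end{equation}
\end{corollary}

\begin{proof}
Let $m=0$, and choose $\eta$ so that $\varepsilon(\eta)<\min(1-\theta,\theta-\Pi)$. Suppose $L_t/t^{5/3}\to0$ along a sequence. Since $\Gamma_{rad}(0)=1$, we get $\liminf\mathcal C_t(L_t)\ge1-\varepsilon(\eta)>\theta$, contrary to \eqref{length}.

Suppose instead that $L_t/t^{5/3}\to\infty$ along a sequence. Then \eqref{floor} gives $\limsup\mathcal C_t(L_t-1)\le\Pi+\varepsilon(\eta)<\theta$, again contrary to \eqref{length}. For $m>0$ use \eqref{Gmat} at $\delta=0$ and $\delta=\infty$ in the same way.
\end{proof}

The total coherence is at least $2\theta(L_t-1)$, so it diverges in both cases. This has the same sign as the trend reported in~\cite{WW2}. What can decrease is the coherence length relative to the volume.

\subsubsection{Dependence on the temperature}

Let $m=0$. The Bose-Einstein state $R_\beta$ has the weights $e^{-\beta E_\nu}/Z(\beta)$. Since the frequencies are $|k|/a$, its physical temperature is $T=1/(\beta a)$. On the branch $v=\kappa t^2$ this gives $T=\beta^{-1}\kappa^{-1/3}t^{-2/3}$. Corollary~\ref{cor} therefore says that
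\begin{equation}\label{law}
\frac{L_t}{v}\asymp t^{-1/3}\asymp T^{1/2}.
\end{equation}
For $m>0$ the same ratio stays bounded away from zero, however cold the bath becomes.

The law \eqref{law} applies to product states $\rho_0\otimes R_\beta$ conditioned on positive dust energy, where $\rho_0$ is supported on finitely many volumes of the odd chain. To see that $\Pi<1$ for them, note that a finitely supported vector is a polynomial in $H_\nu$ applied to the cyclic vector $|\frac12\rangle$. By appendix~\ref{appB}, its spectral density is positive almost everywhere on $(0,\infty)$. Hence so is every $w_E$.

The profile is most explicit when the thermal radiation is statistically independent of the dust:
\begin{equation}\label{thermal}
w_E(\kappa)=p_E\,w(\kappa),
\end{equation}
where $p_E$ is the probability of $E$ in $R_\beta$. This condition is preserved by $H_0$. It can be met for any density $w$, for example by $\rho_{out}=|\sqrt w\rangle\langle\sqrt w|\otimes R_\beta$. Equation \eqref{Grad} becomes
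\begin{equation}\label{Gth}
\Gamma_{rad}(s)=\int_0^\infty w(\kappa)\,\big|\chi_\beta(s\kappa^{-4/3})\big|\,d\kappa,\qquad
\chi_\beta(\tau)=\frac{Z(\beta+i\tau)}{Z(\beta)} .
\end{equation}
Summing the geometric series for each mode gives
\begin{equation}\label{chi}
|\chi_\beta(\tau)|^2=\prod_k\frac1{1+y_k},\qquad
y_k=\frac{\sin^2(|k|\tau/2)}{\sinh^2(\beta|k|/2)} .
\end{equation}

Every $y_k$ increases with $1/\beta$. For fixed $w$ and $s>0$, the profile $\Gamma_{rad}(s)$ is therefore strictly decreasing in $1/\beta$, and it tends to one in the vacuum. Two comparisons must be kept apart. Along the history of one universe, a lower temperature goes with a shorter relative coherence length. Between universes of the same age and the same $w$, the colder bath leaves \emph{more} coherence.

\subsection{The continuous limit of the bath}

The constant $\Pi$ is positive because the cell has a discrete spectrum. It is extremely small when the cell is large compared with the thermal wavelength, that is, when $\beta k_1\ll1$.

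To see this, assume \eqref{thermal}, so that $\Pi^2=\sum_Ep_E^2\le\max_Ep_E$. Write each $|k|$ as $k_1j\sqrt q$, with $j$ an integer and $q$ square-free. The numbers $\sqrt q$ are linearly independent over the rationals. Hence $E$ determines the energy in each class $q$, and these energies are independent random variables.

If $q\not\equiv7\pmod 8$, the three-square theorem provides a mode with $|k|=k_1\sqrt q$. No occupation number of that mode has probability above $1-e^{-\beta k_1\sqrt q}$, and the same bound then holds for the energy of the class. These square-free $q$ have positive density. Keeping those with $q\le(\beta k_1)^{-2}$, we obtain
\begin{equation}\label{small}
\Pi\le\exp\big[-c_0(\beta k_1)^{-2}\big]\qquad(\beta k_1\le1),
\end{equation}
with an absolute constant $c_0>0$.

The profile becomes Gaussian in the same limit. The variance of $E$ is
\begin{equation}
\sigma^2=\sum_k\frac{k^2}{4\sinh^2(\beta|k|/2)}\sim\frac{3\mathcal S}{\beta^2},\qquad
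\mathcal S=\frac{2\pi^2}{45}\Big(\frac{2\pi}{\beta k_1}\Big)^3,
\end{equation}
where $\mathcal S$ is the entropy of the radiation. Put $\tau=x/\sigma$ in \eqref{chi}. Then $y_k\le(\tau/\beta)^2=O(\mathcal S^{-1})$ for all $k$. Expanding the sine gives $\sum_ky_k=x^2+O(\mathcal S^{-1})$. Therefore
\begin{equation}\label{gauss}
|\chi_\beta(x/\sigma)|\to e^{-x^2/2}\qquad(\beta k_1\to0).
\end{equation}

The factor $|\chi_\beta|$ in \eqref{Gth} is the visibility of interference on the branch $\kappa$. Indeed, restricting $v/t^2$ to an interval in \eqref{coh} restricts $\kappa$ to that interval in \eqref{Cint}. Let $\zeta=d/v$ be the relative separation and let $h=2/(3t)$ be the Hubble rate. Then $\tau=s\kappa^{-4/3}=\zeta t/a$. Taking first $t\to\infty$ and then $\beta k_1\to0$, at fixed $x=\sigma\tau$, we find
\begin{equation}\label{visibility}
\text{visibility}=\exp\Big[-\frac23\,\mathcal S\,\frac{T^2}{h^2}\,\zeta^2\Big]
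=\exp\Big[-\frac{3\mathcal S}{2\beta^3\kappa}\,\frac{\zeta^2}{T}\Big].
\end{equation}
The quantities $\mathcal S$, $\beta$ and $\kappa$ are constant along the history. In this limit the visibility decreases monotonically as the universe cools, and its width in $\zeta$ is proportional to $T^{1/2}$.

\section{Conclusions}

We have determined the late-time state of a loop quantum universe coupled with a thermal field that cools and acts back on the geometry. No Born-Markov, mean-field or finite-volume approximation was made. For positive dust energy the geometry does not relax to equilibrium, and its current follows the Friedmann flow.

The proposal of~\cite{WW1} that cooling produces a classical universe holds for radiation in the precise form \eqref{law}, with the profile \eqref{Grad}. The cause is the unbounded growth of the conformal time. The kinetic energy of massive quanta decays as $t^{-4/3}$ and accumulates only a finite phase. For the non-relativistic bath considered in~\cite{WW1}, the decoherence therefore stops. Both exponents in \eqref{exponents} survive a small nonzero pair-creation coupling.

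The results have definite limits. We have not proved that the range of $W_\eta$ contains all states of positive dust energy when $\eta\ne0$. At strong coupling our laws apply only to that range, and at weak coupling the error $\varepsilon(\eta)$ depends on the initial state. The pair term has a momentum cutoff, and the bath has the adiabatic form \eqref{U}. Finally, the laws describe the matter-dominated era of a universe without a cosmological constant.

\appendix

\section{Derivations for the late-time state}\label{appA}

\paragraph{Self-adjointness.}
The occupation numbers of the modes absent from $B$ are conserved. Fix them, and let $N$ count the quanta in the remaining finitely many modes. In the basis $|v,\nu\rangle$, each row of $H_\eta$ has a bounded number of nonzero entries. They are $O(1+v+N)$ and change $v+N$ by at most $5/2$.

It follows that $\|H_\eta^j\psi\|\le C^jj!$ for every finitely supported $\psi$ and all $j\ge1$. A symmetric operator with a dense set of such vectors is essentially self-adjoint, by Nelson's theorem~\cite[Theorem X.39]{RS}.

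\paragraph{Estimates for one packet.}
Fix $f\in\mathcal D$, with supports in $[\kappa_0,\kappa_1]\subset(0,\infty)$, and take $t$ large. We say that a smooth amplitude $\alpha(v,t)$, supported in $\kappa_0\le v/t^2\le\kappa_1$, has order $p$ if
\[
\partial_v^j\partial_t^l\alpha=O(t^{\,p-1-2j-l})\qquad\text{for all }j,l .
\]
Its $\ell^2$ norm on either chain is then $O(t^p)$. Remainders in operator identities below are meant in this norm.

Let $\varphi=\varphi_\nu$. On the support of $\alpha$ we have
\[
\varphi_v=\frac1t-E_\nu t\,v^{-4/3}=\frac1t+O(t^{-5/3}),
\]
and $\partial_v^j\varphi=O(t^{1/3-2j})$ for $j\ge2$. Each $v$-derivative of $\alpha e^{i\varphi}$ therefore gains a factor $1/t$. Taylor's formula in \eqref{K} and \eqref{S} gives
\begin{align}
K(\alpha e^{i\varphi})&=-\partial_v\big(v\,\partial_v(\alpha e^{i\varphi})\big)+O(t^{p-2}),\label{A1}\\
S(\alpha e^{i\varphi})&=t^{-1}\alpha e^{i\varphi}+O(t^{p-5/3}).\label{A2}
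\end{align}
By direct computation and \eqref{Uexp}, the following hold pointwise on the support:
\begin{gather*}
\varphi_t+v\varphi_v^2=\mu_\nu+E_\nu v^{-1/3}+E_\nu^2t^2v^{-5/3}=U_\nu+O(t^{-4/3}),\\
2v\varphi_v=\frac{2v}t+O(t^{1/3}),\qquad (v\varphi_v)_v=\frac1t+O(t^{-5/3}).
\end{gather*}
The amplitude $(v\alpha_v)_v$ has order $p-2$. Expanding \eqref{A1}, we obtain for any configuration $\nu'$
\begin{equation}\label{A3}
(i\partial_t-H_{\nu'})(\alpha e^{i\varphi_\nu})
=e^{i\varphi_\nu}\big[(U_{\nu'}-U_\nu)\alpha+i\mathcal T\alpha\big]+O(t^{p-4/3}),
\end{equation}
where
\[
\mathcal T=\partial_t+\frac{2v}t\,\partial_v+\frac1t .
\]
The operator $\mathcal T$ lowers the order by one. The amplitudes $\alpha_\nu=t^{-1}f_\nu(v/t^2)$ have order zero and satisfy $\mathcal T\alpha_\nu=0$. Hence
\begin{equation}\label{A4}
(i\partial_t-H_0)\Phi_t[f]=O(t^{-4/3}).
\end{equation}

\paragraph{The pair term.}
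By \eqref{A2}, the interaction acting on $\Phi_t[f]$ is of order $1/t$, which is not integrable. We cancel it with the following vector on the even chain:
\begin{equation}
\Xi_t=-\sum_{\nu,\nu'}\frac{\langle\nu'|B|\nu\rangle}{t\,(U_{\nu'}-U_\nu)}\,\alpha_\nu e^{i\varphi_\nu}\,|\nu'\rangle .
\end{equation}
The sum runs over the finitely many nonzero matrix elements, and for each of them $U_{\nu'}-U_\nu=\pm2\omega_k(v)$. For every $m\ge0$ we have $\partial_v^j(1/\omega_k)=O(v^{1/3-j})$. The amplitudes in $\Xi_t$ therefore have order $-1/3$.

Equations \eqref{A2} and \eqref{A3} now give
\[
(S\otimes B)\Phi_t[f]+(i\partial_t-H_0)\Xi_t=O(t^{-4/3}),\qquad
(S\otimes B)\Xi_t=O(t^{-4/3}).
\]
Together with \eqref{A4}, this shows that
\begin{equation}\label{A5}
(i\partial_t-H_\eta)\big(\Phi_t[f]+\eta\,\Xi_t\big)=O(t^{-4/3}),\qquad \|\Xi_t\|=O(t^{-1/3}),
\end{equation}
uniformly for bounded $\eta$.

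\paragraph{Proof of Theorem~\ref{thm1}(a).}
By \eqref{A5}, the time derivative of $e^{iH_\eta t}(\Phi_t[f]+\eta\Xi_t)$ is $O(t^{-4/3})$. Integrating from $t$ to infinity proves that $W_\eta f$ exists and gives the first relation in \eqref{rate}. The number $\|\Phi_t[f]\|^2$ is a Riemann sum for $\|f\|^2$, so $W_\eta$ is isometric.

For fixed $s$,
\[
\varphi_\nu(v,t-s)-\varphi_\nu(v,t)=s\Big(\frac v{t^2}-\mu_\nu\Big)+O(t^{-2/3}).
\]
Thus $\Phi_{t-s}[f]-\Phi_t[e^{is(\kappa-\mu)}f]\to0$ in norm. Applying $e^{iH_\eta t}$ and letting $t\to\infty$ gives the second relation in \eqref{rate}.

\paragraph{Proof of Theorem~\ref{thm1}(c).}
Let $\psi=W_0f$ with $f\in\mathcal D$, let $|\eta|\le1$, and let $t_0$ be large. The vector $e^{-iH_0t}\psi$ lies in the domain of $H_0$ and involves a fixed finite set of configurations. On their span $S\otimes B$ is bounded. Duhamel's formula therefore gives
\[
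\|e^{-iH_\eta t}\psi-e^{-iH_0t}\psi\|\le C|\eta|t_0\qquad(0\le t\le t_0).
\]
By \eqref{rate}, $e^{-iH_0t_0}\psi$ is within $Ct_0^{-1/3}$ of $\Phi_{t_0}[f]$. By \eqref{A5}, for $t\ge t_0$ both $e^{-iH_\eta(t-t_0)}\Phi_{t_0}[f]$ and $e^{-iH_0(t-t_0)}\Phi_{t_0}[f]$ are within $Ct_0^{-1/3}$ of $\Phi_t[f]$. Hence
\[
\sup_{t\ge0}\|e^{-iH_\eta t}\psi-e^{-iH_0t}\psi\|\le C\big(|\eta|t_0+t_0^{-1/3}\big).
\]
The choice $t_0=|\eta|^{-3/4}$ makes the right side $O(|\eta|^{1/4})$.

By part (b), whose proof uses only part (a), the closure of $W_0\mathcal D$ contains $\mathcal H_+$. So the supremum tends to zero for every $\psi\in\mathcal H_+$. Dominated convergence over the eigenvectors of $\rho_{tot}$ gives $\varepsilon(\eta)\to0$.

\section{Derivation for the completeness}\label{appB}

Fix $\nu$, write $v=j+\frac12$ on the odd chain, and put $U_j=U_\nu(j+\frac12)$. In this appendix $U$ denotes this bounded sequence.

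We use Mourre's theorem~\cite{Mourre} in the following form. Let $H$ and $A$ be self-adjoint, and let $e^{isA}$ preserve the domain of $H$, with graph norm bounded for $|s|\le1$. Suppose that $[H,A]$ and $[[H,A],A]$ are $H$-bounded. If
\[
1_I(H)\,i[H,A]\,1_I(H)\ge c\,1_I(H)
\]
for an open interval $I$ and some $c>0$, then the spectrum of $H$ in $I$ is purely absolutely continuous.

Identify the basis vector $|j\rangle$ with the Laguerre function $L_j(x)e^{-x/2}\in L^2(0,\infty)$. By the Laguerre recurrence, $K$ becomes multiplication by $x$. The generator of dilations $G=x\partial_x+\frac12$ satisfies
\[
G|j\rangle=\tfrac12(j+1)|j+1\rangle-\tfrac12j\,|j-1\rangle,\qquad [G,K]=K .
\]
Dilations preserve the domain of $K$, which is also that of $H_\nu$. With $A=iG$ we have
\[
i[H_\nu,A]=[G,H_\nu]=K-X,\qquad X=[G,U].
\]
The only nonzero entries of $X$ are
\[
X_{j+1,j}=X_{j,j+1}=x_j=\tfrac12(j+1)(U_j-U_{j+1}).
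\]

By \eqref{U}, $U_\nu(v)$ is nonincreasing and $v^{1/3}U_\nu(v)$ is nondecreasing. Therefore
\[
0\le U_j-U_{j+1}\le U_{j+1}\Big[\Big(1+\frac1{j+\frac12}\Big)^{1/3}-1\Big]\le\frac{U_{j+1}}{3(j+\frac12)},
\]
and so $0\le x_j\le U_{j+1}/3\le U_j/3$. With $x_{-1}=0$, it follows that
\[
|\langle\psi,X\psi\rangle|\le\sum_j(x_j+x_{j-1})|\psi_j|^2\le\tfrac23\langle\psi,U\psi\rangle .
\]
Consequently
\begin{equation}\label{B1}
i[H_\nu,A]\ge K-\tfrac23U\ge H_\nu .
\end{equation}

The matrix $[G,X]$ has the entries $jx_{j-1}-(j+1)x_j$ on the diagonal and $\frac12[(j+2)x_j-(j+1)x_{j+1}]$ on the second off-diagonals. These are bounded because $U_\nu'=O(v^{-1})$ and $U_\nu''=O(v^{-2})$. Both commutators are therefore $H_\nu$-bounded. By \eqref{B1} and Mourre's theorem, the spectrum of $H_\nu$ in $(0,\infty)$ is purely absolutely continuous.

We finish with the multiplicity argument familiar from radial scattering~\cite{RS}. The operator $H_\nu$ is a Jacobi matrix with nonzero off-diagonal entries, so its first basis vector is cyclic. Every reducing subspace is then a spectral subspace. By \eqref{rate}, the range of $W_0$ in the sector $\nu$ is reducing. It is thus the range of $1_Y(H_\nu)$ for some Borel set $Y$.

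On this range $H_\nu$ is unitarily equivalent to multiplication by $\kappa-\mu_\nu$ on $L^2(0,\infty)$. Hence $(0,\infty)\setminus Y$ has Lebesgue measure zero, and its spectral projection vanishes by absolute continuity. Summing over $\nu$ proves Theorem~\ref{thm1}(b). The argument also shows that the spectral measure of the cyclic vector is equivalent to Lebesgue measure on $(0,\infty)$.

\section{Derivation for the coherence at large separations}\label{appC}

We prove \eqref{floor} starting from \eqref{Cint}. The kernels have compact support, so the integral vanishes when $\delta_t$ is large. Passing to subsequences, we may assume that $\delta_t\to\delta<\infty$, while $t^{1/3}\delta_t\to\infty$.

From \eqref{lam},
\[
\lambda_t'(\kappa)=t^{1/3}\big[\kappa^{-4/3}-(\kappa+\delta_t)^{-4/3}\big].
\]
This function is monotone in $\kappa$ and at least a positive constant times $t^{1/3}\delta_t$ on the support. One integration by parts shows that, for every interval $I$ and $E\ne E'$,
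\[
\int_Ir_E(\kappa+\delta_t,\kappa)\,\overline{r_{E'}(\kappa+\delta_t,\kappa)}\;e^{i(E-E')\lambda_t(\kappa)}\,d\kappa\to0 .
\]

Put $u(\kappa)=\sum_E|r_E(\kappa+\delta,\kappa)|^2$, which is continuous. Divide a compact interval containing the support into finitely many intervals $I$, and apply the Cauchy-Schwarz inequality on each. This gives
\[
\limsup\,\mathcal C_t(d_t)\le\sum_I|I|^{1/2}\Big(\int_Iu\Big)^{1/2}.
\]
As the partition is refined, the right side tends to $\int u^{1/2}$.

Since $r_E\ge0$, we have $|r_E(\kappa',\kappa)|^2\le w_E(\kappa')w_E(\kappa)$. With $Q=(\sum_Ew_E^2)^{1/2}$, this implies $u(\kappa)\le Q(\kappa+\delta)Q(\kappa)$. A last application of the Cauchy-Schwarz inequality yields
\[
\int_0^\infty u^{1/2}\le\int_0^\infty\sqrt{Q(\kappa+\delta)Q(\kappa)}\,d\kappa\le\int_0^\infty Q=\Pi ,
\]
which is \eqref{floor}.

\end{document}
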